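\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\i{\mathrm i}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\vep{\varepsilon}
\def\1{{\bf 1}}
\def\x{{\bf x}}
\def\Y{{\cal Y}}
\newcommand{\noi}{\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the scaling limits for sample covariances\\
of a random-coefficient AR(1) panel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Leipus, Philippe, Pilipauskait\.e and
Surgailis on the Gaussian, stable and intermediate Poisson limits of
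cross-sectional sample covariances in an $N\times n$ panel of random-coefficient
AR(1) processes. One approximation, used for all mutual growth rates of $N$ and
$n$, reduces the theorem to computations with Ornstein--Uhlenbeck processes.
The innovations need only have finite variance. The same coupling yields the
companion theorem on temporal sample covariances under weaker moment conditions.
\end{abstract}

\section{Introduction}

A common model for a large heterogeneous population observed over time is a
panel of independent random-coefficient AR(1) processes
\begin{equation}\label{ar}
X_i(u)=a_iX_i(u-1)+\vep_i(u)=\sum_{j\le u}a_i^{u-j}\vep_i(j),\qquad i,u\in\Z.
\end{equation}
The innovations $\vep_i(j)$ are independent copies of a r.v.\ $\vep$ with
$\E\vep=0$, $\E\vep^2=1$. The coefficients $a_i$ are independent of the
innovations and are independent copies of a r.v.\ $a$ with density
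\begin{equation}\label{dens}
\psi(y)(1-y)^{\beta-1},\qquad 0\le y<1,
\end{equation}
where $\beta>0$, $\psi$ is bounded and $\psi(1):=\lim_{y\uparrow1}\psi(y)>0$.
These assumptions are in force throughout.

That coefficients close to 1 can produce long memory goes back to Granger
\cite{G}. Pilipauskait\.e and Surgailis \cite{PS} found the limits of the sample
mean of an $N\times n$ panel as $N,n\to\infty$, and Pilipauskait\.e et al.\
\cite{PSS} extended them to infinite variance. Leipus et al.\ \cite{LPPS}
treated sample covariances through the partial sums
\begin{equation}\label{S}
S^{t,s}_{N,n}(\tau):=\sum_{i=1}^N\sum_{u=1}^{\lfloor n\tau\rfloor}
X_i(u)X_{i+s}(u+t),\qquad\tau\ge0,
\end{equation}
with a fixed lag $(t,s)\in\Z^2$. Their main theorem \cite[Theorem~3.1]{LPPS}
concerns cross-sectional lags $s\ne0$. It says that $S^{t,s}_{N,n}/(n^2b)$
converges as shown in Table~\ref{tab}, where $\lambda:=N^{1/(2\beta)}/n$.

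\begin{table}[htbp]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Growth of $N,n$ & Range of $\beta$ & Factor $b$ & Limit\\ \hline
$\lambda\to\infty$ & $1<\beta<3/2$ & $\lambda^\beta$ & fractional Brownian motion\\
\cline{2-4}
 & $0<\beta<1$ & $\lambda(\log\lambda)^{1/(2\beta)}$ & line with $(2\beta)$-stable slope\\ \hline
$\lambda\to0$ & $0<\beta<3/2$ & $\lambda^{3/2}$ & sub-Gaussian $(4\beta/3)$-stable\\ \hline
$\lambda\to\lambda_\infty\in(0,\infty)$ & $0<\beta<3/2$ & $\lambda^{3/2}$ & intermediate Poisson\\ \hline
\end{tabular}
\caption{Limits of the sums \eqref{S} for $s\neq0$}\label{tab}
\end{table}

The proof in \cite{LPPS}, the only one we know of, cuts the panel into
Bernstein blocks and estimates the interaction between rows separately in the
different regimes. The limit for one pair of rows is obtained from a
convergence criterion for quadratic forms or from the martingale CLT, depending
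on the regime.

The present paper replaces these steps by one statement
(Proposition~\ref{main}): in all four regimes $S^{t,s}_{N,n}(\tau)$ may be
replaced by $n^2\lambda^2{\cal Z}_\beta(\tau/\lambda)$, where ${\cal Z}_\beta$
is the intermediate process. It rests on two elementary facts. A
Cauchy--Schwarz inequality for characteristic functions (ch.f.s) removes the
dependence between the summands, with no blocking of rows. An $L^2$ coupling
turns an AR(1) process into an Ornstein--Uhlenbeck (O-U) process, uniformly in
the coefficient near 1. What is left is a Gaussian computation.

\begin{remark}
(i) We prove \cite[Theorem~3.1]{LPPS} for all lags and all finite-dimensional
distributions, and without the condition $\E|\vep|^{2p}<\infty$, $p>1$, imposed
there when $\lambda\to0$. We also cover the omitted case $\beta=1$,
$\lambda\to\infty$, and reprove the theorem on temporal lags
\cite[Theorem~4.1]{LPPS}. No result of \cite{LPPS} is used. We do not revisit
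its CLTs for large $\beta$ or its statistical applications. Numbering refers to
the arXiv version.

\smallskip
\noi(ii) The limit processes and the form of the variance bound \eqref{prod}
are from \cite{LPPS}. Computing ch.f.s after rescaling $1-a$ is the method of
\cite{PS,LPPS}. Lemma~\ref{dec} is in the spirit of Jakubowski's principle of
conditioning \cite{J}. Lemma~\ref{coup} applies the $L^2$ form of the CLT
(Mallows \cite{M}) to consecutive time intervals, a standard device in strong
approximation. The view of an intermediate process as a bridge between extreme
regimes appears in Gaigalas \cite{Ga} and in \cite{LPPS,PS,PSS}. The logarithm
in Table~\ref{tab} is the familiar one for a product of two independent r.v.s
with equal tail indices, see e.g.\ \cite[Proposition~3.1]{KV}.
\end{remark}

Section~2 collects the tools. Cross-sectional lags are treated in Section~3 and
temporal lags in Section~4. Three integrals are evaluated in the Appendix.

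\section{Preliminaries}

We write $\|\cdot\|_p$ for $L^p$ norms of r.v.s and of functions, and $Z$ for a
standard normal r.v. To handle finite-dimensional distributions, fix
$\theta_1,\dots,\theta_d\in\R$ and $\tau_1,\dots,\tau_d\in[0,T]$, and put
\[
g:=\sum_{k=1}^d\theta_k\1_{(0,\tau_k]},\qquad
\bar g:=\int g(u)\d u=\sum_{k=1}^d\theta_k\tau_k,\qquad
g_n(u):=g(\lceil nu\rceil/n).
\]
Both $g$ and $g_n$ vanish outside $[0,T]$, and $\|g_n-g\|_1\le C/n$. Constants
$C$ may depend on $g$ and on the model, but never on $N,n,x,\x,\eta,\delta$.

\medskip
\noi{\bf\large 2.1. Two inequalities for characteristic functions.}
The derivative of $\e^{\i y}-\i y$ has modulus at most $|y|$. Hence, for
centered square-integrable r.v.s $Y,Y'$,
\begin{equation}\label{chf}
|\E\e^{\i Y}-\E\e^{\i Y'}|\le
\min\big\{2,\ \|Y-Y'\|_2(\|Y\|_2+\|Y'\|_2)\big\}.
\end{equation}

\begin{lemma}\label{dec}
Let $\xi_i$, $i\in\Z$, be i.i.d.\ random elements, let $s\ne0$, and let
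$y_i=f(\xi_i,\xi_{i+s})$ for a measurable real function $f$. Put
$w:=\e^{\i y_1}-1$. Then
\[
\big|\E\e^{\i(y_1+\dots+y_N)}-(1+\E w)^N\big|\le
N\,\|w\|_2\,\big\|\E[w|\xi_1]\big\|_2 .
\]
\end{lemma}

\noi{\it Proof.} Reversing the order of the indices if necessary, assume $s>0$.
Let $\Sigma_k:=y_1+\dots+y_k$, $\phi_k:=\E\e^{\i\Sigma_k}$ and
$h(\xi_1):=\E[w|\xi_1]$. Since $\Sigma_{k-1}$ does not involve $\xi_{k+s}$,
\[
\phi_k-(1+\E w)\phi_{k-1}=\E\big[\e^{\i\Sigma_{k-1}}(h(\xi_k)-\E w)\big].
\]
The only term of $\Sigma_{k-1}$ that can involve $\xi_k$ is $y_{k-s}$. Deleting
it makes the last expectation zero, and changes $\e^{\i\Sigma_{k-1}}$ by at most
$\|w\|_2$ in $L^2$. So this expectation has modulus at most
$\|w\|_2\|h(\xi_1)\|_2$. Iterate over $k$, using $|1+\E w|\le1$. \hfill$\Box$

\medskip
\noi{\bf\large 2.2. The intermediate process.}
For a two-sided Brownian motion $B$ and $x>0$, let
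\[
\Y(u;x):=\int_{-\infty}^u\e^{-x(u-r)}\d B(r),\qquad\text{so that}\quad
\E\Y(u;x)\Y(u';x)=\frac{\e^{-x|u-u'|}}{2x}.
\]
Let $\Y_1,\Y_2$ be defined in this way from independent $B_1,B_2$. For
$\x=(x_1,x_2)\in\R_+^2$ set
\begin{gather*}
z(g;\x):=\int g(u)\Y_1(u;x_1)\Y_2(u;x_2)\d u,\qquad
\mu(\d\x):=(x_1x_2)^{\beta-1}\d x_1\d x_2,\\
v(\x):=\frac1{x_1x_2(1+x_1+x_2)},\qquad v_0(\x):=\frac1{x_1x_2(x_1+x_2)}.
\end{gather*}
The r.v.\ $z(g;\x)$ is symmetric, and
\begin{equation}\label{varz}
\E z^2(g;\x)=\frac1{4x_1x_2}\iint g(u)g(u')\e^{-(x_1+x_2)|u-u'|}\d u\,\d u'.
\end{equation}
For $0<\beta<3/2$ the intermediate process ${\cal Z}_\beta$ has the ch.f.
\begin{equation}\label{Zb}
\E\exp\Big\{\i\sum_{k=1}^d\theta_k{\cal Z}_\beta(\tau_k)\Big\}
=\exp\Big\{-\psi(1)^2\int_{\R_+^2}\big(1-\E\e^{\i z(g;\x)}\big)\d\mu\Big\}.
\end{equation}
By \eqref{chf} and \eqref{varz} the integrand is at most $C\min\{1,v_0\}$, which
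is $\mu$-integrable by \eqref{A1}. In \cite{LPPS} this process is realized as a
Poisson integral; we need only \eqref{Zb}.

\medskip
\noi{\bf\large 2.3. Coupling of AR(1) and O-U processes.}
For $x>0$ and a measurable process $F$ on $\R$, let $[F]_x$ be the least
$c\ge0$ such that
\[
|\E F(u)F(u')|\le c^2x^{-1}\e^{-x|u-u'|/2}\qquad\text{for all }u,u'\in\R.
\]
If $F_1,F_2$ are independent and $G$ is a bounded function vanishing outside
$[0,T]$, then
\begin{equation}\label{prod}
\Big\|\int G(u)F_1(u)F_2(u)\d u\Big\|_2^2\le
(T+4)\,\|G\|_1\|G\|_\infty\,[F_1]^2_{x_1}[F_2]^2_{x_2}\,v(\x).
\end{equation}
To see this, expand the square and use
$\int_0^T\e^{-r|u-u'|/2}\d u'\le\min\{T,4/r\}\le(T+4)/(1+r)$ with $r=x_1+x_2$.

For $K\ge1$ and $0<x\le K$ consider the rescaled AR(1) process
\[
X^K(u;x):=K^{-1/2}\sum_{j\le\lceil Ku\rceil}(1-x/K)^{\lceil Ku\rceil-j}\vep(j),
\qquad u\in\R,
\]
where $\vep(j)$ are independent copies of $\vep$. Its covariance is at most
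$x^{-1}\e^{1-x|u-u'|}$. Thus $[X^K(\cdot;x)]_x\le2$, and also
$[\Y(\cdot;x)]_x\le1$.

\begin{lemma}\label{coup}
For every $\eta\in(0,1)$ there is $\delta\in(0,1)$ with the following property.
For each $K\ge1$, one can define $\{\vep(j)\}$ and $B$ on one probability space
so that, with an absolute constant $C$,
\[
[X^K(\cdot;x)-\Y(\cdot;x)]_x\le C\eta\qquad\text{for all }0<x\le\delta K.
\]
\end{lemma}

\noi{\it Proof.} Since $[K^{-1/2}F(K\,\cdot)]_x=[F]_{x/K}$, Brownian scaling
reduces the claim to $K=1$.

By the CLT and Skorohod's representation, copies of
$m^{-1/2}\sum_{j=1}^m\vep(j)$ converge a.s.\ to a standard normal r.v. All
second moments equal 1, so they converge in $L^2$. Hence for some $m=m(\eta)$
we can couple $\sum_{j=1}^m\vep(j)$ and $B(m)$ within $L^2$ distance
$\eta\sqrt m$. Draw the innovations and the Brownian path on $(0,m]$ from their
conditional laws given these two r.v.s. Use independent copies of this
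construction on the intervals $J_k:=(km-m,km]$, $k\in\Z$.

Let $\delta:=\eta^2/m$ and $x\le\delta$. Write
$D(u):=X^1(u;x)-\Y(u;x)=\sum_kD_k(u)$, where $D_k$ is the contribution of the
noise in $J_k$. The processes $D_k$ are independent and centered. We have
$D_k(u)=0$ to the left of $J_k$, and $\|D_k(u)\|_2\le2\sqrt m$ for $u\in J_k$.

Now let $\ell:=u-km>0$. The weights in $D_k(u)$ have the form $(1-x)^l$ or
$\e^{-xl}$ with $l\in[\ell,\ell+m]$. For integer $l\ge0$,
\[
0\le\e^{-xl}-(1-x)^l\le l\e^{-x(l-1)}x^2/2\le x\e^{-xl/2},
\]
so every weight is within $2mx\e^{-x\ell/2}$ of the constant $\e^{-x\ell}$. With
constant weights, $D_k(u)$ would be $\e^{-x\ell}$ times the difference of the two
coupled r.v.s. Therefore
\[
\|D_k(u)\|_2\le\sqrt m\,(\eta+4mx)\e^{-x\ell/2}\le5\eta\sqrt m\,\e^{-x\ell/2}.
\]
For $u\le u'$, separate the interval containing $u$ from the earlier ones. As
$mx\le\eta^2\le1$,
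\[
|\E D(u)D(u')|\le\sum_k\|D_k(u)\|_2\|D_k(u')\|_2
\le Cm\Big(1+\eta^2\sum_{k\ge0}\e^{-kmx}\Big)\e^{-x(u'-u)/2}
\le\frac{C\eta^2}{x}\e^{-x(u'-u)/2}.
\]
\hfill$\Box$

\section{Limits of cross-sectional sample covariances}

Let $B_{2-\beta}$ be a fractional Brownian motion with
$\E B^2_{2-\beta}(\tau)=\tau^{2(2-\beta)}$. Let $V_{2\beta}$ and ${\cal A}>0$ be
stable r.v.s with $\E\e^{\i\theta V_{2\beta}}=\e^{-c_\infty|\theta|^{2\beta}}$
and $\E\e^{-q{\cal A}}=\e^{-\sigma_0q^{2\beta/3}}$, $q\ge0$, where ${\cal A}$ is
independent of the standard Brownian motion $B$. The constants are
\begin{gather*}
\sigma_\infty^2:=\frac{\psi(1)^2\Gamma(\beta-1)^2}{4(2-\beta)(3-2\beta)},\qquad
c_\infty:=\frac{\psi(1)^22^{1-2\beta}\Gamma(\beta+\frac12)\Gamma(1-\beta)}{\beta\sqrt\pi},\\
\sigma_0:=\frac{\psi(1)^22^{-2\beta/3}\Gamma(1-\frac{2\beta}3)
\operatorname{B}(\frac\beta3,\frac\beta3)}{2\beta}.
\end{gather*}

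\begin{theorem}\label{thm}
Let $0<\beta<3/2$, $t\in\Z$ and $s\in\Z\setminus\{0\}$. Let $N,n\to\infty$ with
$\lambda=N^{1/(2\beta)}/n\to\lambda_\infty\in[0,\infty]$.

\smallskip
\noi(i) If $\lambda_\infty=\infty$, then
\begin{align*}
n^{-2}\lambda^{-\beta}S^{t,s}_{N,n}(\tau)&\to_{\rm fdd}\sigma_\infty B_{2-\beta}(\tau),
&&1<\beta<3/2,\\
n^{-2}\lambda^{-1}(\log\lambda)^{-1/(2\beta)}S^{t,s}_{N,n}(\tau)&\to_{\rm fdd}\tau V_{2\beta},
&&0<\beta<1.
\end{align*}
(ii) If $\lambda_\infty=0$, then
$n^{-2}\lambda^{-3/2}S^{t,s}_{N,n}(\tau)\to_{\rm fdd}{\cal A}^{1/2}B(\tau)$.

\smallskip
\noi(iii) If $0<\lambda_\infty<\infty$, then
$n^{-2}\lambda^{-3/2}S^{t,s}_{N,n}(\tau)\to_{\rm fdd}
\lambda_\infty^{1/2}{\cal Z}_\beta(\tau/\lambda_\infty)$.
\end{theorem}

\begin{remark}
The factor $1/\beta$ in $c_\infty$ is missing from
\cite[Proposition~2.2(v)]{LPPS}. This is a misprint: the factor is present in
the constant $k_\infty$ computed in the proof of Theorem~3.1 there.
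\end{remark}

Given a normalization $b=b_{N,n}>0$, put $Q_L:=(0,L]^2$ and
\[
W(\x):=\min\{1,b^{-2}v(\x)\},\qquad
\Phi:=\psi(1)^2\lambda^{2\beta}\int_{\R_+^2}\big(1-\E\e^{\i z(g;\x)/b}\big)\d\mu.
\]
By \eqref{chf} and \eqref{prod}, the integrand of $\Phi$ is at most $CW$.

\begin{proposition}\label{main}
Let $s\ne0$ and $N,n\to\infty$. Suppose that
\begin{equation}\label{cond}
\lambda^{2\beta}\int_{\R^2_+}W\d\mu=O(1),\qquad
\lambda^{2\beta}\int_{\R_+^2\setminus Q_{\delta n}}W\d\mu\to0
\quad\text{for every }\delta>0.
\end{equation}
Then
$\E\exp\{\i(n^2b)^{-1}\sum_{k}\theta_kS^{t,s}_{N,n}(\tau_k)\}=\e^{-\Phi}+o(1)$.
\end{proposition}

We prove this first. For each line of Table~\ref{tab} it then remains to check
\eqref{cond} and to find $\lim\Phi$.

\subsection{Proof of Proposition \ref{main}}

Let $\xi_i:=(a_i,\{\vep_i(j)\}_{j\in\Z})$. The r.v.\ in question is
$y_1+\dots+y_N$, where
\[
y_i:=(n^2b)^{-1}\sum_{u\ge1}g(u/n)X_i(u)X_{i+s}(u+t).
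\]
Put $w:=\e^{\i y_1}-1$ and $\x:=(n(1-a_1),n(1-a_{1+s}))$. By \eqref{dens},
\begin{equation}\label{law}
N\P(\x\in\d\x)=\lambda^{2\beta}\psi_n(\x)\mu(\d\x),\qquad
\psi_n(\x):=\psi(1-x_1/n)\psi(1-x_2/n)\1_{Q_n}(\x).
\end{equation}
Given $\x$, the two rows are independent and stationary, so the lag $t$ plays no
role and $y_1$ is distributed as $z_n(\x)/b$, where
\[
z_n(\x):=\int g_n(u)X^n_1(u;x_1)X^n_2(u;x_2)\d u
\]
and $X_1^n,X_2^n$ are independent copies of $X^n$. By \eqref{prod},
$\E z_n^2(\x)\le Cv(\x)$.

\smallskip
\noi{\it Step 1: removing the dependence.}
Let $U:=\min\{1,\E[y_1^2|\xi_1,x_2]\}$ and $\bar U:=\E[U|\xi_1]\le1$. Given
$(\xi_1,x_2)$, the r.v.\ $y_1$ is centered. Hence $|\E[w|\xi_1]|\le2\bar U$ and
$\E|w|^2\le4\E U$. Jensen's inequality gives $\E[U|\x]\le CW(\x)$, so by
\eqref{cond} and \eqref{law},
\[
N\E U=O(1),\qquad N\E[U\1(x_2>\delta n)]\to0 .
\]
As $x_2$ is independent of $\xi_1$, we have
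$\bar U\le\P(a\ge1-\delta)+\E[U\1(x_2>\delta n)|\xi_1]$. Multiplying by $\bar U$,
\[
N\E\bar U^2\le\P(a\ge1-\delta)\,N\E U+N\E[U\1(x_2>\delta n)].
\]
Since $\delta$ is arbitrary, $N\E\bar U^2\to0$. Thus $\|w\|_2=O(N^{-1/2})$,
$\|\E[w|\xi_1]\|_2=o(N^{-1/2})$ and $\E w=O(N^{-1})$. By Lemma~\ref{dec},
\[
\E\e^{\i(y_1+\dots+y_N)}=(1+\E w)^N+o(1)=\e^{N\E w}+o(1).
\]

\noi{\it Step 2: passing to O-U processes.} We must show that
\[
-N\E w=\lambda^{2\beta}\int_{Q_n}\big(1-\E\e^{\i z_n(\x)/b}\big)\psi_n\d\mu
\]
equals $\Phi+o(1)$. Fix $\eta\in(0,1)$. Take $\delta$ from Lemma~\ref{coup}, and
decrease it so that $|\psi_n-\psi(1)^2|\le\eta$ on $Q_{\delta n}$. Both
integrands are at most $CW$, so by \eqref{cond} the complement of $Q_{\delta n}$
contributes $o(1)$ to both expressions.

For $\x\in Q_{\delta n}$, couple the two rows independently by Lemma~\ref{coup}
and write
\[
z_n(\x)-z(g;\x)=\int(g_n-g)X_1^nX_2^n+\int g\,(X_1^n-\Y_1)X_2^n
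+\int g\,\Y_1(X_2^n-\Y_2).
\]
By \eqref{prod}, this has $L^2$ norm at most $C\eta\,v(\x)^{1/2}$ once
$n\ge\eta^{-2}$. So by \eqref{chf} the two ch.f.s differ by at most
\[
C\min\{1,\eta b^{-2}v(\x)\}\le CW(\eta^{-1/3}\x),
\]
where we used $v(\kappa\x)\ge\kappa^{-3}v(\x)$ for $\kappa\ge1$. The measure
$\mu$ is homogeneous of degree $2\beta$, so
$\int W(\eta^{-1/3}\x)\d\mu=\eta^{2\beta/3}\int W\d\mu$. Consequently
$\limsup|N\E w+\Phi|\le C(\eta+\eta^{2\beta/3})$. Let $\eta\to0$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm} (iii) and (ii): case $\lambda_\infty<\infty$}

Here $b=\lambda^{3/2}$ and $W(\x/\lambda)\le\min\{1,v_0(\x)\}$. The right-hand
side is $\mu$-integrable by \eqref{A1}. The substitution $\x\mapsto\x/\lambda$
absorbs the factor $\lambda^{2\beta}$ and gives \eqref{cond}, because
$n\lambda=N^{1/(2\beta)}\to\infty$. Since
$\Y(\cdot;x/\lambda)=_{\rm d}\lambda^{1/2}\Y(\cdot/\lambda;x)$, it also gives
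\begin{equation}\label{Phi0}
\Phi=\psi(1)^2\int_{\R_+^2}\big(1-\E\e^{\i z(g^\lambda;\x)}\big)\d\mu,\qquad
g^\lambda(u):=\lambda^{1/2}g(\lambda u).
\end{equation}
The integrand is at most $C\min\{1,v_0\}$, so it suffices to find its pointwise
limit.

\smallskip
\noi{\it Proof of (iii).} The r.v.\ $z(g^\lambda;\x)$ is a.s.\ continuous in
$\lambda>0$. By \eqref{Zb}, $\e^{-\Phi}$ tends to the joint ch.f.\ of
$\lambda_\infty^{1/2}{\cal Z}_\beta(\tau_k/\lambda_\infty)$, $1\le k\le d$.

\smallskip
\noi{\it Proof of (ii).} Let $R_j$ be convolution with $\e^{-x_ju}\1(u>0)$ on
$L^2(\R)$; its norm is at most $1/x_j$. Let $M$ be multiplication by
$g^\lambda$. Then $z(g^\lambda;\x)=\iint h\,\d B_1\d B_2$, where $h$ is the
kernel of the Hilbert--Schmidt operator $R_1^*MR_2$. Its singular values satisfy
$\max_k\rho_k\le\lambda^{1/2}\|g\|_\infty/(x_1x_2)\to0$. The singular value
decomposition gives $z(g^\lambda;\x)=\sum_k\rho_kZ_kZ_k'$ with independent
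standard normal $Z_k,Z_k'$. By \eqref{varz},
\[
\sum_k\rho_k^2=\frac1{4x_1x_2}\int\e^{-(x_1+x_2)|r|}\int g(u)g(u+\lambda r)\,\d u\,\d r
\ \to\ \frac12\|g\|_2^2\,v_0(\x).
\]
Hence
$\E\e^{\i z(g^\lambda;\x)}=\prod_k(1+\rho_k^2)^{-1/2}\to\e^{-\|g\|_2^2v_0(\x)/4}$.
By \eqref{A1},
\[
\e^{-\Phi}\to\exp\big\{-\sigma_0(\|g\|_2^2/2)^{2\beta/3}\big\}
=\E\e^{-{\cal A}\|g\|_2^2/2}
=\E\e^{\i{\cal A}^{1/2}\sum_k\theta_kB(\tau_k)}.
\]
\hfill$\Box$

\subsection{Proof of Theorem \ref{thm} (i): case $\lambda_\infty=\infty$}

\noi{\it Case $1<\beta<3/2$.} Here $b^2=\lambda^{2\beta}\to\infty$, so
$\lambda^{2\beta}W\le v$. Since $v$ is $\mu$-integrable by \eqref{A2},
\eqref{cond} holds. Dominated convergence and \eqref{varz} give
\[
\Phi\to\frac{\psi(1)^2}2\int\E z^2(g;\x)\d\mu
=\frac{\psi(1)^2\Gamma(\beta-1)^2}8\iint g(u)g(u')|u-u'|^{2-2\beta}\d u\,\d u'.
\]
The double integral, multiplied by $(2-\beta)(3-2\beta)$, is the variance of
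$\sum_k\theta_kB_{2-\beta}(\tau_k)$. This proves the claim.

\medskip
\noi{\it Case $0<\beta<1$.} Here $\lambda^{2\beta}=b^{2\beta}/\log\lambda$ and
$\log b\sim\log\lambda$. Thus integrals of order $b^{-2\beta}$ are negligible.
We use
\begin{equation}\label{one}
\int_0^\infty\min\{1,q/x_2\}x_2^{\beta-1}\d x_2=\frac{q^\beta}{\beta(1-\beta)},
\qquad q>0,
\end{equation}
twice. First, by symmetry and $v\le x_1^{-2}x_2^{-1}$,
\begin{equation}\label{out}
\int_{\R_+^2\setminus Q_1}W\d\mu\le Cb^{-2\beta}\int_1^\infty x_1^{-\beta-1}\d x_1
=O(b^{-2\beta}).
\end{equation}
This gives the second condition in \eqref{cond} and lets us restrict $\Phi$ to
$Q_1$.

Second, on $Q_1$ we freeze time and compare $z(g;\x)$ with
$z^0(\x):=\bar g\,\Y_1(0;x_1)\Y_2(0;x_2)$. The process $\Y_1\Y_2$ has covariance
$\e^{-(x_1+x_2)|u-u'|}/(4x_1x_2)$. So both r.v.s have variance at most
$C/(x_1x_2)$, and their difference has variance at most $C(x_1+x_2)/(x_1x_2)$.
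For $x_2\le x_1$, \eqref{chf} therefore bounds the difference of the two ch.f.s
by $C\min\{1,b^{-2}x_1^{-1/2}/x_2\}$. By symmetry and \eqref{one},
\begin{equation}\label{in}
\int_{Q_1}\big|\E\e^{\i z(g;\x)/b}-\E\e^{\i z^0(\x)/b}\big|\d\mu
\le Cb^{-2\beta}\int_0^1x_1^{\beta/2-1}\d x_1=O(b^{-2\beta}).
\end{equation}

It remains to integrate functions of $x_1x_2$. The image of $\mu$ restricted to
$Q_1$ under $\x\mapsto x_1x_2$ has density $y^{\beta-1}\log(1/y)$ on $(0,1]$.
So if $0\le H(y)\le C\min\{1,1/y\}$, dominated convergence gives
\begin{equation}\label{log}
\lambda^{2\beta}\int_{Q_1}H(b^2x_1x_2)\d\mu
=\int_0^{b^2}H(y)\frac{2\log b-\log y}{\log\lambda}\,y^{\beta-1}\d y
\ \to\ 2\int_0^\infty H(y)y^{\beta-1}\d y.
\end{equation}
With $H(y)=\min\{1,1/y\}$, this and \eqref{out} give the first condition in
\eqref{cond}. Finally, $1-\E\e^{\i z^0(\x)/b}=H_0(b^2x_1x_2)$, where
$H_0(y):=\E(1-\e^{-\bar g^2Z^2/(8y)})$. By \eqref{out}--\eqref{log} and
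\eqref{A3}, $\Phi\to c_\infty|\bar g|^{2\beta}$. This is the exponent of
$\sum_k\theta_k\tau_kV_{2\beta}$, and Theorem~\ref{thm} is proved. \hfill$\Box$

\begin{remark}
If $\beta=1$ and $\lambda\to\infty$, then
\[
(n^2\lambda\log\lambda)^{-1}S^{t,s}_{N,n}(\tau)\to_{\rm fdd}2^{-1/2}\psi(1)\,\tau Z.
\]
Indeed, take $b=\lambda\log\lambda$. Working on $x_2\le x_1$, replace
\eqref{one} by $\int_0^{x_1}\min\{1,q/x_2\}\d x_2\le q(1+\log^+(x_1/q))$. The
integrals in \eqref{out} and \eqref{in} are then
$O(b^{-2}\log b)=o(\lambda^{-2})$. The left-hand side of \eqref{log} equals
$(\log\lambda)^{-2}\int_0^{b^2}H(y)\log(b^2/y)\d y$, which tends to
$2\lim_{y\to\infty}yH(y)$ for both choices of $H$. So \eqref{cond} holds and
$\Phi\to\psi(1)^2\bar g^2/4$.
\end{remark}

\begin{remark}
For any $b$, the substitution leading to \eqref{Phi0} shows that $\e^{-\Phi}$ is
the joint ch.f.\ of $b^{-1}\lambda^2{\cal Z}_\beta(\tau_k/\lambda)$,
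$1\le k\le d$. The limits of $\Phi$ found above therefore also prove the local
and global asymptotic self-similarity of ${\cal Z}_\beta$
\cite[Proposition~2.2(v)]{LPPS}, which has a separate proof there.
\end{remark}

\section{Limits of temporal sample covariances}

For $s=0$ the rows contribute independent summands, so Lemma~\ref{dec} is not
needed. Put $\Psi(y):=\e^{\i y}-1-\i y\1(\beta>1)$.

\begin{theorem}\label{thm2}
Let $0<\beta<2$, $\beta\ne1$ and $t\in\Z$. If $\beta>1$, assume
$\E|\vep|^{2p}<\infty$ for some $p\in(\beta,2]$. Let $N,n\to\infty$ with
$\lambda^*:=N^{1/\beta}/n\to\lambda^*_\infty\in[0,\infty]$. Then
\[
n^{-1}N^{-1/\beta}\big(S^{t,0}_{N,n}(\tau)-\E S^{t,0}_{N,n}(\tau)\1(\beta>1)\big)
\to_{\rm fdd}{\cal S}(\tau),
\]
where
$\E\e^{\i\sum_k\theta_k{\cal S}(\tau_k)}
=\exp\{\psi(1)\int_0^\infty\E\Psi(\zeta(x))x^{\beta-1}\d x\}$ and
\[
\zeta(x):=\begin{cases}
\bar g\,\Y^2(0;x),&\lambda^*_\infty=\infty,\\
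\bar g/(2x),&\lambda^*_\infty=0,\\
\int g(u)\Y^2(u/\lambda^*_\infty;x)\d u,&0<\lambda^*_\infty<\infty.
\end{cases}
\]
\end{theorem}

These are the ch.f.s of the two $\beta$-stable lines $\tau V^*_\beta$,
$\tau V^+_\beta$ and of the intermediate process
$\lambda_\infty^*{\cal Z}^*_\beta(\tau/\lambda^*_\infty)$ in
\cite[Theorem~4.1]{LPPS}, where $\E\vep^4<\infty$ is assumed.

\medskip
\noi{\it Proof.} Let $K:=N^{1/\beta}$ and
$y:=(nK)^{-1}\sum_{u\ge1}g(u/n)X_1(u)X_1(u+t)$. Given $K(1-a_1)=x$, the r.v.\
$y$ is distributed as
\[
\zeta_{N,n}(x):=\int g_n(u)X^K(u/\lambda^*;x)X^K(u/\lambda^*+t/K;x)\d u,
\]
and by \eqref{dens},
\begin{equation}\label{temp}
N\E\Psi(y)=\int_0^K\E\Psi(\zeta_{N,n}(x))\,\psi(1-x/K)x^{\beta-1}\d x.
\end{equation}

Fix $x$. Lemma~\ref{coup} provides couplings with
$\sup_u\|X^K(u;x)-\Y(u;x)\|_2\to0$. By Cauchy--Schwarz and the $L^2$ continuity
of $\Y$,
\[
\Big\|\zeta_{N,n}(x)-\int g(u)\Y^2(u/\lambda^*;x)\d u\Big\|_1\to0.
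\]
The last integral tends to $\zeta(x)$ in $L^1$. For $\lambda^*_\infty>0$ this
follows again from $L^2$ continuity. For $\lambda^*_\infty=0$ it holds because
$\Y^2$ has mean $1/(2x)$ and covariance $\e^{-2x|u-u'|}/(2x^2)$. As $\Psi$ is
Lipschitz, $\E\Psi(\zeta_{N,n}(x))\to\E\Psi(\zeta(x))$.

Put $p:=1$ if $\beta<1$. The Marcinkiewicz--Zygmund inequality
$\|\sum_jc_j\vep(j)\|_{2p}\le C(\sum_jc_j^2)^{1/2}$ gives
$\|X^K(u;x)\|_{2p}\le Cx^{-1/2}$, and hence $\|\zeta_{N,n}(x)\|_p\le C/x$. Thus
$|\E\Psi(\zeta_{N,n}(x))|$ is at most $C\min\{1,x^{-1}\}$ if $\beta<1$, and at
most $C\min\{x^{-1},x^{-p}\}$ if $\beta>1$. By dominated convergence,
\eqref{temp} tends to the stated exponent. The same bounds show that this
exponent is continuous at $\theta_1=\dots=\theta_d=0$.

For $\beta<1$ the ch.f.\ of the sum is $(1+\E\Psi(y))^N$, and we are done. For
$\beta>1$ it is $\{\e^{-\i\E y}(1+\i\E y+\E\Psi(y))\}^N$. This has the same
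limit as $(1+\E\Psi(y))^N$, since $|\E y|\le CK^{-1}\E(1-a)^{-1}$ and so
$N(\E y)^2=O(N^{1-2/\beta})\to0$. \hfill$\Box$

\appendix
\section{Appendix}

Integration by parts gives, for $0<\gamma<1$ and $q\ge0$,
\begin{equation}\label{A0}
\int_0^\infty(1-\e^{-q/y})y^{\gamma-1}\d y=\frac{\Gamma(1-\gamma)}{\gamma}\,q^\gamma.
\end{equation}
In the coordinates $\x=(r\omega,r(1-\omega))$ we have
$\d\mu=r^{2\beta-1}(\omega(1-\omega))^{\beta-1}\d r\,\d\omega$ and
$1/v_0=r^3\omega(1-\omega)$. For $0<\beta<3/2$, apply \eqref{A0} with $y=r^3$ and
$\gamma=2\beta/3$ to get
\begin{equation}\label{A1}
\int_{\R_+^2}(1-\e^{-qv_0/2})\d\mu
=\frac{\Gamma(1-\frac{2\beta}3)}{2\beta}\Big(\frac q2\Big)^{2\beta/3}
\int_0^1(\omega(1-\omega))^{\beta/3-1}\d\omega
=\frac{\sigma_0\,q^{2\beta/3}}{\psi(1)^2}.
\end{equation}
In particular $\min\{1,v_0\}\le2(1-\e^{-v_0})$ is $\mu$-integrable. For
$1<\beta<3/2$, the same coordinates give
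\begin{equation}\label{A2}
\int_{\R_+^2}v\,\d\mu=\operatorname{B}(\beta-1,\beta-1)
\int_0^\infty\frac{r^{2\beta-3}}{1+r}\d r<\infty.
\end{equation}
For $0<\beta<1$, \eqref{A0} and
$\E|Z|^{2\beta}=2^\beta\Gamma(\beta+\frac12)/\sqrt\pi$ give
\begin{equation}\label{A3}
2\int_0^\infty\E\big(1-\e^{-\bar g^2Z^2/(8y)}\big)y^{\beta-1}\d y
=\frac{2\Gamma(1-\beta)}{\beta\,8^\beta}\,\E|Z|^{2\beta}\,|\bar g|^{2\beta}
=\frac{c_\infty|\bar g|^{2\beta}}{\psi(1)^2}.
\end{equation}

\end{document}
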